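\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\tr}{tr}

\newcommand{\Db}{\mathrm D^{\mathrm b}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bZ}{\mathbb Z}

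\title[Semiorthogonal indecomposability for hyperelliptic fourfolds]
{Semiorthogonal indecomposability for hyperelliptic fourfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a smooth complex projective variety of dimension $n$ carrying a nonzero holomorphic $(n-1)$-form. We show that if $\Db(X)$ has a semiorthogonal decomposition into two components of full support, then $X$ is generically a $\bP^1$-fibration, and that $\Db(X)$ is indecomposable if $K_X\equiv0$. This proves the conjecture of Belmans, Demleitner and N\'u\~nez on hyperelliptic varieties in dimension four. We also decide indecomposability for all fourfolds with $K_X\equiv0$ outside one explicit class, and characterize birationally the threefolds having a decomposition with components of full support.
\end{abstract}

\maketitle

\section{Introduction}

A variety with nef canonical bundle is expected to have few semiorthogonal decompositions, and the general obstructions known come from holomorphic forms of two degrees. Forms of top degree were used by Kawatani and Okawa \cite{KO}: if $H^0(X,\omega_X)\neq0$, then one of the two components of any decomposition is supported on the canonical base locus. Forms of degree one enter through $\Pic^0(X)$ and the Albanese morphism, as in Lin's paracanonical criterion \cite{Lin}, Pirozhkov's linearity theorem \cite{PirNSSI}, and Okawa's theorem on irregular surfaces \cite{Okawa}. These methods give no information when $p_g(X)=q(X)=0$.

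Hyperelliptic varieties are a natural test. These are the quotients $A/G$ of an abelian variety by a finite group acting freely and not only by translations. Belmans, Demleitner and N\'u\~nez conjectured that their derived categories are indecomposable \cite[Conjecture~B]{BDN}. They proved this when $G$ is cyclic, when $q(X)\geq\dim X-2$, and when the Albanese fiber has trivial canonical bundle, which covers all threefolds. In dimension four there are examples with $p_g=q=0$, and they single out those with $G=D_4\times\bZ/2$ as lying beyond the existing criteria.

In this paper we obtain an obstruction from forms of degree $\dim X-1$. Throughout, varieties are complex and connected, $\Db(X)$ is the bounded derived category of coherent sheaves, and $h^{p,0}=\dim H^0(X,\Omega^p_X)$.

\begin{theorem}\label{thm:main}
Let $X$ be a smooth projective variety of dimension $n$ with $K_X\equiv0$. If $h^{n-1,0}\neq0$, then $\Db(X)$ is semiorthogonally indecomposable.
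\end{theorem}

A hyperelliptic fourfold with $q=0$ has a nonzero $3$-form, because $\chi(\cO_X)=0$. Together with an induction along the Albanese morphism, this gives the following.

\begin{theorem}\label{thm:hyperelliptic}
The derived category of every hyperelliptic fourfold is semiorthogonally indecomposable. More generally, let $X=A/G$ be a hyperelliptic variety of any dimension, and let $V=T_0A$ with its linear $G$-action. Then $\Db(X)$ is indecomposable in each of the following cases:
\begin{enumerate}[label=\textup{(\roman*)}]
\item the character $\det V$ occurs in $V$;
\item $q(X)\geq\dim X-4$;
\item $|G|\leq7$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:hyperelliptic} settles the conjecture in dimension four, the first dimension in which it was open. We do not prove the conjecture in full: from dimension five on, the equality $\chi(\cO_X)=0$ no longer excludes $q=h^{n-1,0}=h^{n,0}=0$, and our method says nothing in that case.

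The main step holds with no assumption on $K_X$. The support of an admissible subcategory is the union of the supports of its objects, and we call it \emph{full} if it is all of $X$.

\begin{theorem}\label{thm:support}
Let $X$ be a smooth projective variety of dimension $n$, and let $\xi\neq0$ be a holomorphic $(n-1)$-form on $X$. Suppose that $\Db(X)=\langle\cA,\cB\rangle$, where both $\cA$ and $\cB$ have full support. Then a dense open subset of $X$ admits a smooth proper morphism with fibers $\bP^1$, and $\xi$ is pulled back from its base. In particular, $X$ is uniruled.
\end{theorem}

The proof has two parts. First, the space
\[
  W=H^0(X,\Omega^{n-1}_X)\oplus H^1(X,\omega_X)
\]
acts on $\Db(X)$ by natural transformations $E\to E\otimes\omega_X[1]$, and each element of $W$ is the sum of one that kills $\cA$ and one that kills $\cB$. This is a form of Kuznetsov's additivity of Hochschild homology \cite{KuzHH}. Hochschild classes given by $n$-forms were used to locate the supports of components in \cite[Lemma~5.3]{PirDP}, \cite{LinHH} and \cite[Section~5]{Okawa}. For the classes in $W$, vanishing on a complex passes to its cohomology sheaves, and equips them with twisted connections along the foliation defined by $\xi$.

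Second, we decompose the structure sheaf of a point $x$. This produces two sheaves that differ only at $x$, each with such a connection. A depth argument shows that the leaf through $x$ is algebraic, a comparison of slopes confines the two sheaves to that leaf, and Serre duality forces the leaf to be rational. Studying the cohomology sheaves of the projections of a point through an invariance property is an idea of Pirozhkov, who used invariance under Picard groups to constrain components of proper support \cite{PirSupport}.

\medskip
The degree $n-1$ cannot be lowered. If $S$ is an Enriques surface and $Y$ has trivial canonical bundle and dimension $n-2$, then $S\times Y$ has a nonzero $(n-2)$-form, and $\cO_S$ induces a decomposition with components of full support. The fibrations in Theorem~\ref{thm:support} occur for $\bP^1\times Y$ whenever $p_g(Y)>0$.

Section~\ref{sec:albanese} contains two further applications. Theorem~\ref{thm:fourfolds} decides indecomposability for all varieties with $K_X\equiv0$ of dimension at most four, apart from one class of quotients of products of K3 surfaces. Theorem~\ref{thm:threefolds} shows that, birationally, a threefold has a decomposition with components of full support exactly when it is fibered by varieties with acyclic structure sheaf.

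\section{Holomorphic forms as twisted connections}\label{sec:connections}

In this section and the next, $X$ is a smooth projective variety of dimension $n\geq1$, $\omega=\omega_X$, and $\Db(X)=\langle\cA,\cB\rangle$ is a semiorthogonal decomposition, so that $\Hom^\bullet(\cB,\cA)=0$. Both components are admissible. The support of each is closed and is the support of a single object, namely the projection of a classical generator of $\Db(X)$.

An $(n-1)$-form $\xi$ defines a derivation
\[
  \cO_X\to\omega,\qquad g\longmapsto\xi(g):=dg\wedge\xi .
\]
In a local trivialization of $\omega$ this is a vector field with the same zeros as $\xi$. If $\xi\neq0$, these vector fields define a foliation by curves, which is the kernel of $\xi$.

Fix a finite affine cover $\{U_i\}$ of $X$. Given $\xi$ and a \v Cech cocycle $(\eta_{ij})$ with class $\eta\in H^1(X,\omega)$, give $\cO_{U_i}\oplus\omega_{U_i}$ the usual left module structure and the right module structure
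\[
  (f,\alpha)\cdot g=(fg,\;g\alpha+f\xi(g)).
\]
Gluing by $(f,\alpha)\mapsto(f,\alpha+f\eta_{ij})$ gives an $\cO_X$-bimodule $J$, that is, an extension
\[
  0\to\omega_\Delta\to J\to\cO_\Delta\to0
\]
of sheaves on $X\times X$, where $\Delta$ is the diagonal. This construction is the Hochschild--Kostant--Rosenberg isomorphism in degree one:
\begin{equation}\label{eq:W}
  W:=H^0(X,\Omega_X^{n-1})\oplus H^1(X,\omega)\simeq\Ext^1_{X\times X}(\cO_\Delta,\omega_\Delta).
\end{equation}
We call $\xi$ the \emph{symbol} of $w=(\xi,\eta)$. Serre duality and Hodge symmetry give
\begin{equation}\label{eq:dimW}
  \dim W=2h^{n-1,0}.
\end{equation}

Through \eqref{eq:W}, an element $w$ induces a morphism $w(E)\colon E\to E\otimes\omega[1]$ for every $E\in\Db(X)$. It vanishes if and only if $J\otimes E\to E$ has a section. For a coherent sheaf $F$, such a section amounts to a \emph{$w$-connection}: a collection of $\bC$-linear maps $\nabla_i\colon F|_{U_i}\to(F\otimes\omega)|_{U_i}$ with
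\[
  \nabla_i(gs)=g\nabla_i(s)+s\otimes\xi(g),\qquad \nabla_j-\nabla_i=\eta_{ij}\cdot\mathrm{id}_F .
\]

\begin{lemma}\label{lem:basic}
Let $w=(\xi,\eta)\in W$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $w(E)=0$, then every cohomology sheaf $\cH^k(E)$ has a $w$-connection.
\item Let $F$ have a $w$-connection. Then the annihilator of $F$ is preserved by $\xi$. For every closed $Z\subset X$, the connection preserves the subsheaf $\Gamma_Z(F)$ of sections supported on $Z$. It preserves $IF$ for every ideal $I$ with $\xi(I)\subset I\omega$.
\item Suppose that $\xi=0$ and that $F$ has a $w$-connection. Let $g\colon Z\to X$ be a morphism from a smooth variety such that $g^*F$ has positive rank. Then $g^*\eta=0$ in $H^1(Z,g^*\omega)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The bimodule $J$ is locally free on each side, so $J\otimes-$ is exact on sheaves. A section of $J\otimes E\to E$ therefore induces a section on each cohomology sheaf, which proves (a).

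Part (b) follows from the Leibniz rule. For instance, if a section $s$ is killed by $I_Z^k$, then $\nabla_i(s)$ is killed by $I_Z^{k+1}$.

In (c) the maps $\nabla_i$ are $\cO_X$-linear, so they pull back to $Z$ and act on the torsion-free quotient of $g^*F$. This quotient is locally free, of rank $r>0$ say, outside a subset of codimension two. The traces $\tr(g^*\nabla_i)$ thus extend to sections of $g^*\omega$ over $g^{-1}(U_i)$, and their differences are $r\,g^*\eta_{ij}$.
\end{proof}

Where $\xi$ does not vanish, a sheaf with a connection is formally constant along the leaves. We need this in the following form.

\begin{lemma}\label{lem:depth}
Let $F$ have a $w$-connection with symbol $\xi$, and let $x$ be a closed point with $\xi(x)\neq0$. Then $\Gamma_{\{x\}}(F)=0$. If $\depth F_x=1$, there is an irreducible curve through $x$, tangent to the foliation, whose generic point is an associated point of $F$.
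\end{lemma}

\begin{proof}
Put $R=\cO_{X,x}$ and $M=F_x$. We may trivialize $\omega$ near $x$ so that $\xi$ becomes a derivation $\partial$ of $R$ with $\partial t=1$ for some $t\in\mathfrak m_R$. The connection becomes an operator $\nabla$ on $M$. Both extend to the completions. The operator $\sum_k(-t)^k\nabla^k/k!$ projects $\widehat M$ onto $M_0=\ker\nabla$, and likewise $\widehat R$ projects onto $R_0=\ker\partial$. Taylor expansion then gives
\[
  \widehat R\simeq R_0[[t]],\qquad \widehat M\simeq M_0[[t]],
\]
where $M_0\simeq\widehat M/t\widehat M$ is finite over $R_0\simeq\widehat R/t\widehat R$. Thus $t$ is a nonzerodivisor on $M$, which is the first claim.

If $\depth M=1$, then $M_0$ has depth zero, so $\mathfrak q=\mathfrak m_{R_0}\widehat R$ is associated to $\widehat M$. Hence $\mathfrak p=\mathfrak q\cap R$ is associated to $M$, and $\mathfrak q$ is associated to $\widehat R/\mathfrak p\widehat R$. The latter ring is reduced and equidimensional, since $R/\mathfrak p$ is an excellent domain. Therefore $\dim R/\mathfrak p=\dim\widehat R/\mathfrak q=1$. Finally, $\partial$ preserves $\mathfrak q$, hence also $\mathfrak p$.
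\end{proof}

For a subcategory $\cC\subset\Db(X)$, let $W(\cC)$ be the subspace of those $w\in W$ with $w(E)=0$ for all $E\in\cC$. We derive the version of additivity that we need directly from the projection kernels.

\begin{proposition}[{cf.\ \cite{KuzHH}}]\label{prop:additivity}
One has $W=W(\cA)+W(\cB)$.
\end{proposition}

\begin{proof}
Write $\Phi_K$ for the functor with kernel $K\in\Db(X\times X)$, and $\circ$ for the composition of kernels. By \cite[Theorem~7.1]{KuzBC} and its proof, the projection triangles of $\langle\cA,\cB\rangle$ and of $\langle\cA^\perp,\cA\rangle$ come from triangles of kernels
\[
  P\to\cO_\Delta\to Q,\qquad P'\to\cO_\Delta\to Q'.
\]
Here $\Phi_Q$ and $\Phi_{P'}$ take values in $\cA$, the functors $\Phi_P$ and $\Phi_{Q'}$ vanish on $\cA$, and $\Phi_Q$ vanishes on $\cB$.

Let $N$ be the cone of the composite $P\to\cO_\Delta\to Q'$. Then $\Phi_N$ vanishes on $\cA$. The octahedral axiom gives a triangle $Q\to N\to P'[1]$, so $\Phi_N$ also takes values in $\cA$. A kernel inducing the zero functor is zero. Hence $P\circ N=N\circ Q=0$, and $N\simeq Q\circ N\circ P$.

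The kernels $F\boxtimes E^\vee$ of the functors $\RHom(E,-)\otimes F$ classically generate $\Db(X\times X)$. We have $Q\circ(F\boxtimes E^\vee)\circ P\simeq a\boxtimes b^\vee$, where $a=\Phi_Q(F)\in\cA$ and $\RHom(b,-)\simeq\RHom(E,\Phi_P(-))$. The last functor vanishes on $\cA$, so $b\in\cB$. By adjunction and Serre duality,
\[
  \Hom^\bullet(a\boxtimes b^\vee,\omega_\Delta)\simeq\Hom^\bullet(a,b\otimes\omega)\simeq\Hom^{n-\bullet}(b,a)^\vee=0 .
\]
It follows that $\Hom^\bullet(N,\omega_\Delta)=0$, so the map $\Hom(Q',\omega_\Delta[1])\to\Hom(P,\omega_\Delta[1])$ is bijective.

Given $w\colon\cO_\Delta\to\omega_\Delta[1]$, we can therefore find $w'\in W$ that factors through $Q'$ and has the same restriction to $P$ as $w$. Then $w'\in W(\cA)$. The difference $w-w'$ factors through $Q$, so it lies in $W(\cB)$.
\end{proof}

\section{Foliations and indecomposability}\label{sec:foliations}

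The way in which $W$ is shared between the two components depends only on their supports.

\begin{proposition}\label{prop:dichotomy}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\cA$ and $\cB$ have full support, then every $(n-1)$-form is the symbol of an element of $W(\cA)$ and of an element of $W(\cB)$.
\item If a component $\cC\in\{\cA,\cB\}$ does not have full support, then $W(\cC)=W$.
\end{enumerate}
\end{proposition}

\begin{proof}
A component of full support contains an object with a cohomology sheaf of positive rank. By Lemma~\ref{lem:basic}(a) and (c), the symbol map is injective on the corresponding subspace of $W$. In case (a), both $W(\cA)$ and $W(\cB)$ therefore have dimension at most $h^{n-1,0}$. Proposition~\ref{prop:additivity} and \eqref{eq:dimW} force equality, which proves (a).

In case (b), let $\cC'$ be the other component. It contains $\cO_x$ for every $x\notin\Supp\cC$, so it has full support. If $w\in W(\cC')$, then these sheaves $\cO_x$ have $w$-connections. By Lemma~\ref{lem:depth}, the symbol of $w$ vanishes on a dense open set, and so $w=0$. Now apply Proposition~\ref{prop:additivity}.
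\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:support}]
Choose $w_\cA\in W(\cA)$ and $w_\cB\in W(\cB)$ with symbol $\xi$. For a closed point $x$ with $\xi(x)\neq0$, a \emph{modification at $x$} will mean an exact sequence of coherent sheaves
\begin{equation}\label{eq:modification}
  0\to F'\to F\to\cO_x\to0
\end{equation}
in which $F'$ has a $w_\cA$-connection and $F$ has a $w_\cB$-connection.

\smallskip
\emph{Step 1: the leaves are algebraic.}
Let $\xi(x)\neq0$, and consider the triangle
\[
  B_x\to\cO_x\to A_x,\qquad B_x\in\cB,\quad A_x\in\cA .
\]
The cohomology sheaves of $A_x$ have $w_\cA$-connections, and those of $B_x$ have $w_\cB$-connections. By Lemma~\ref{lem:depth}, the map $\cO_x\to\cH^0(A_x)$ is zero. The long exact sequence thus gives a modification at $x$ with
\begin{equation}\label{eq:cohomology}
  F'=\cH^{-1}(A_x),\qquad F=\cH^0(B_x),
\end{equation}
together with isomorphisms $\cH^{k-1}(A_x)\simeq\cH^k(B_x)$ for $k\neq0$.

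No modification at $x$ splits at the level of stalks, because $\Gamma_{\{x\}}(F)=0$. Hence $\Ext^1(\cO_x,F')\neq0$, and $\depth F'_x=1$. Lemma~\ref{lem:depth} now gives:
\begin{itemize}
\item[$(*)$] in any modification at $x$, the sheaf $F'$ has an associated curve that passes through $x$ and is tangent to the foliation.
\end{itemize}
In particular, the leaf through every point where $\xi\neq0$ is algebraic.

\smallskip
\emph{Step 2: the general leaves form a proper fibration.}
The closures of the general leaves are the fibers of a dominant rational map; see \cite[Lemma~3.2]{AD}. Choose smooth projective varieties $\widetilde X$ and $Y$, a birational morphism $\mu\colon\widetilde X\to X$, and a morphism $f\colon\widetilde X\to Y$ with connected fibers representing this map. Let $Y^\circ\subset Y$ be a dense affine open set over which $f$ is smooth. The form $\mu^*\xi$ is killed by the vertical tangent vectors, so over $Y^\circ$ it is a section of $f^*\omega_Y$. The fibers are proper and connected, so $\mu^*\xi=f^*\alpha$ for a nonzero $\alpha\in H^0(Y^\circ,\omega_Y)$.

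The form $\mu^*\xi$ restricts to zero on every $\mu$-exceptional divisor, since the image of such a divisor has dimension at most $n-2$. On the other hand, $f^*\alpha$ restricts nontrivially to every divisor dominating $Y$. So no exceptional divisor dominates $Y$. As $X$ is smooth, the exceptional locus of $\mu$ is a union of divisors. After shrinking $Y^\circ$, we may therefore identify $X^\circ=f^{-1}(Y^\circ)$ with an open subset of $X$, and assume that $\alpha$ has no zeros. Then $\xi$ has no zeros on $X^\circ$, and the leaves in $X^\circ$ are the fibers of $f$. It remains to show that these fibers are rational.

\smallskip
\emph{Step 3: the two connections are incompatible on each fiber.}
Let $C\subset X^\circ$ be a fiber, with ideal $I$. The derivation $\xi$ kills functions pulled back from $Y^\circ$, so $\xi(I)\subset I\omega$. Under the isomorphism $\omega|_C\simeq\omega_C$ given by $\alpha$, it induces the differential $d\colon\cO_C\to\omega_C$.

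Let $w$ be $w_\cA$ or $w_\cB$. A coherent $\cO_C$-module with a $w$-connection has ordinary connections locally, so it is a vector bundle. If $E_1$ and $E_2$ are two such bundles for the same $w$, then the local connections on $E_1^\vee\otimes E_2$ glue, and so this bundle has degree zero. Thus all nonzero bundles on $C$ with a $w_\cA$-connection have the same slope $\lambda_\cA$, and all those with a $w_\cB$-connection have the same slope $\lambda_\cB$.

Take $x\in C$ and a modification \eqref{eq:modification} at $x$. Put $H=\Gamma_C(F)$ and $H'=\Gamma_C(F')=H\cap F'$. Suppose that $H=H'$. This subsheaf is then preserved by both connections, so $F'/H\subset F/H$ is again a modification at $x$. But $\Gamma_C(F'/H)=0$, and $C$ is the only irreducible curve through $x$ tangent to the foliation. This contradicts $(*)$. Therefore
\[
  H/H'\simeq\cO_x .
\]
The sheaves $H$ and $H'$ have the same length $r$ at the generic point of $C$, and $r>0$ by Lemma~\ref{lem:depth}. By Lemma~\ref{lem:basic}(b), the graded pieces of the $I$-adic filtrations of $H$ and $H'$ inherit the respective connections. Riemann--Roch on $C$ gives
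\[
  1=\chi(H)-\chi(H')=r(\lambda_\cB-\lambda_\cA).
\]
Hence $\lambda_\cA\neq\lambda_\cB$. Consequently, if a coherent sheaf $M$ defined near $C$ has both a $w_\cA$-connection and a $w_\cB$-connection, then $M/IM=0$, and $M$ vanishes near $C$.

\smallskip
\emph{Step 4: the fibers are rational.}
Fix a fiber $C$ and a point $x\in C$, and use the modification \eqref{eq:cohomology}. For $k\neq0$, the sheaf $\cH^k(B_x)\simeq\cH^{k-1}(A_x)$ has both connections, so it vanishes on $X^\circ$ by Step~3. The sheaves $F$ and $F'$ agree away from $x$, so for the same reason they vanish on $X^\circ\setminus C$.

Thus $A_x$ and $B_x$ are supported on the disjoint union of the closed sets $C$ and $X\setminus X^\circ$. Their direct summands supported on $C$ are $H'[1]$ and $H$, respectively. It follows that $H'\in\cA$ and $H\in\cB$, and Serre duality gives
\begin{equation}\label{eq:vanishing}
  \Hom(H',H\otimes\omega)\simeq\Ext^n(H,H')^\vee=0 .
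\end{equation}

Suppose that $C$ has positive genus. Since $Y^\circ$ is affine and $f_*\omega_{X^\circ/Y^\circ}$ commutes with base change, there is a section $s\in H^0(X^\circ,\omega)$ that does not vanish identically on $C$. The composite $H'\subset H\xrightarrow{s}H\otimes\omega$ is an isomorphism of nonzero modules at the generic point of $C$. This contradicts \eqref{eq:vanishing}, so $C\simeq\bP^1$.
\end{proof}

When $K_X\equiv0$, components of proper support can be excluded as well.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Db(X)=\langle\cA,\cB\rangle$, and fix an $(n-1)$-form $\xi\neq0$. As $X$ is not uniruled, Theorem~\ref{thm:support} shows that some component $\cC$ does not have full support. Suppose that $\cC\neq0$, and let $F$ be a nonzero cohomology sheaf of one of its objects. By Proposition~\ref{prop:dichotomy}(b), the sheaf $F$ has a $w$-connection for every $w\in W$.

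The bundle $\omega$ is torsion \cite{Beauville}, so there is a connected finite \'etale cover $\pi\colon X'\to X$ with $\pi^*\omega\simeq\cO_{X'}$. Under a fixed trivialization, $\pi^*\xi$ becomes a nonzero vector field $v$ on $X'$. Since $X'$ is not uniruled, $\Aut^0(X')$ is an abelian variety, and it acts with finite stabilizers \cite{Matsumura}. Let $T\subset\Aut^0(X')$ be the Zariski closure of the flow of $v$, and let $v_0\neq0$ be the invariant vector field on $T$ corresponding to $v$.

By Lemma~\ref{lem:basic}(b) for $w=(\xi,0)$, the support of $\pi^*F$ is preserved by the flow of $v$, hence by $T$. Composing the orbit map of a point of this support with $\pi$, we obtain a finite morphism $g\colon T\to X$ such that $g^*F$ has positive rank.

Let $L$ be an ample line bundle on $X$, with transition functions $l_{ij}$, and let $\eta\in H^1(X,\omega)$ be the class of $\bigl(\xi(l_{ij})/l_{ij}\bigr)$. Under $g^*\omega\simeq\cO_T$, the class $g^*\eta\in H^1(T,\cO_T)$ is the contraction of $v_0$ with the Atiyah class of $g^*L$. It is nonzero, because the first Chern class of an ample line bundle on an abelian variety is nondegenerate. But $F$ has a $(0,\eta)$-connection, so $g^*\eta=0$ by Lemma~\ref{lem:basic}(c). This contradiction shows that $\cC=0$.
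\end{proof}

\section{Indecomposability along the Albanese morphism}\label{sec:albanese}

To pass to irregular varieties, we restrict decompositions to fibers. The following lemma combines Pirozhkov's linearity theorem with base change. Part (b) is a case of the fiberwise criterion of Jiang and Lin \cite[Lemma~4.1]{JL}, stated for closed fibers; see also \cite[Section~5]{BDN}.

\begin{lemma}\label{lem:fibers}
Let $f\colon X\to Y$ be a flat morphism with connected fibers between smooth projective varieties, and suppose that $Y$ admits a finite morphism to an abelian variety.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\Db(X)$ has a decomposition into two components of full support, then so does $\Db(X_y)$ for every smooth closed fiber $X_y$.
\item If $f$ is smooth and every closed fiber has indecomposable derived category, then $\Db(X)$ is indecomposable.
\end{enumerate}
\end{lemma}

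\begin{proof}
Let $\Db(X)=\langle\cA,\cB\rangle$. Both components are stable under tensoring with $f^*\Db(Y)$, by \cite[Theorem~1.4]{PirNSSI}; see also the formulation in the introduction of \cite{Okawa}. By base change \cite[Section~5]{KuzBC}, a smooth fiber has a decomposition $\Db(X_y)=\langle\cA_y,\cB_y\rangle$, whose components are classically generated by the derived restrictions of $\cA$ and $\cB$. Their supports are $X_y\cap\Supp\cA$ and $X_y\cap\Supp\cB$, which proves (a). In (b), each closed point of $Y$ lies in exactly one of the closed sets $f(\Supp\cA)$ and $f(\Supp\cB)$. One of them is empty, because $Y$ is connected.
\end{proof}

We use two more facts. If $K_X\equiv0$, then the Albanese morphism is surjective with connected fibers, and becomes a product after a finite \'etale base change \cite[Theorem~8.3]{Kawamata}. Its fibers again have numerically trivial canonical class. If moreover $p_g(X)\neq0$, then $\omega_X$ is trivial, and $\Db(X)$ is indecomposable by Serre duality and \cite[Example~3.2]{Bridgeland}.

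\begin{proof}[Proof of Theorem~\ref{thm:hyperelliptic}]
Put $n=\dim X$. We have $H^0(X,\Omega^{n-1}_X)=\Hom_G(\det V,V)$, so (i) follows from Theorem~\ref{thm:main}.

We prove (ii) and (iii) by induction on $n$, for all quotients $A/G$ by free actions, including abelian varieties and the point. Suppose first that $q(X)>0$. The preimage in $A$ of an Albanese fiber is a union of translates of an abelian subvariety. The fiber is therefore the quotient of one such translate by a subgroup of $G$, and it has dimension $n-q(X)$. It again satisfies (ii) or (iii), respectively, and Lemma~\ref{lem:fibers}(b) applies.

Now let $q(X)=0$ and $n>0$. In case (ii) we have $n\leq4$ and
\[
  0=\chi(\cO_X)=1+h^{2,0}-h^{3,0}+h^{4,0}.
\]
Thus $h^{3,0}\neq0$. Either $n=3$ and $\omega_X$ is trivial, or $n=4$ and Theorem~\ref{thm:main} applies.

In case (iii) we have $V^G=0$, while each element of $G$ fixes a nonzero vector of $V$, because the action on $A$ is free. So $G$ is not cyclic, and it is $(\bZ/2)^2$ or $S_3$. For $(\bZ/2)^2$, the fixed vectors of the three involutions show that all three nontrivial characters occur in $V$. For $S_3$, the fixed vectors of a $3$-cycle show that the sign character occurs. Hence either $\det V$ is trivial, and then so is $\omega_X$, or we are in case (i).
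\end{proof}

The same induction applies to all varieties of small dimension with $K_X\equiv0$.

\begin{theorem}\label{thm:fourfolds}
Let $X$ be a smooth projective variety with $K_X\equiv0$ and $1\leq\dim X\leq4$. Assume that $X$ is not of the form $(S\times S')/(\iota,\tau)$, where $S$ and $S'$ are K3 surfaces, $\iota$ is a fixed-point-free involution, and $\tau\neq\mathrm{id}$ is a symplectic involution. Then $\Db(X)$ has a nontrivial semiorthogonal decomposition if and only if $\cO_X$ is exceptional or $X$ admits a smooth morphism whose fibers are Enriques surfaces.
\end{theorem}

We do not know whether the excluded fourfolds have indecomposable derived categories.

\begin{proof}
In both listed cases there is a smooth morphism $f\colon X\to Y$ of positive relative dimension with $Rf_*\cO_X=\cO_Y$. Then $f^*\Db(Y)$ is a nonzero proper admissible subcategory.

Conversely, let $\Db(X)$ be decomposable. By Theorem~\ref{thm:main} and the remark on $p_g$ above, $h^{n-1,0}=h^{n,0}=0$, where $n=\dim X$. This excludes $n=1$, and for $n=2$ it says that $X$ is an Enriques surface. For $n=3$ we have $\chi(\cO_X)=0$, so $q(X)=1$. By Lemma~\ref{lem:fibers}(b), the Albanese fiber is then an Enriques surface.

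Let $n=4$ and $q(X)>0$. The Albanese fiber $F$ has decomposable derived category, so it is either an Enriques surface or a threefold whose own Albanese fibers are Enriques surfaces. In the first case we are done. In the second, write $X=(F\times B)/\Gamma$, where $B\to\Alb(X)$ is a finite \'etale cover with group $\Gamma$. The Albanese morphism $F\times B\to\Alb(F)\times B$ is $\Gamma$-equivariant, and $\Gamma$ acts freely on its target. Its quotient by $\Gamma$ is the required morphism.

Finally, let $n=4$ and $q(X)=0$, so that $\chi(\cO_X)=1+h^{2,0}$. If $h^{2,0}=0$, then $\cO_X$ is exceptional. Otherwise consider a Beauville--Bogomolov cover $\widetilde X\to X$ \cite{Beauville}. Its degree $d$ is at least $2$, because $\omega_X$ is nontrivial. So $\chi(\cO_{\widetilde X})=d\chi(\cO_X)\geq4$. This Euler characteristic is $0$ if there is an abelian factor, $2$ for a Calabi--Yau fourfold, $3$ for a hyperk\"ahler fourfold, and $4$ for a product of two K3 surfaces. Hence $\widetilde X=S\times S'$ and $d=2$.

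The covering involution preserves or exchanges the two factors, and an involution exchanging them has fixed points. So it has the form $(\iota,\tau)$, and we may assume that $\iota$ has no fixed points. Then $\iota$ is antisymplectic, and $\tau$ is symplectic because $p_g(X)=0$. Our assumption gives $\tau=\mathrm{id}$, so $X=(S/\iota)\times S'$.
\end{proof}

For threefolds, forms of degrees one, two and three are now all accounted for, and no assumption on $K_X$ is needed.

\begin{theorem}\label{thm:threefolds}
For a smooth projective threefold $X$, the following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For some smooth projective $X'$ birational to $X$, the category $\Db(X')$ has a semiorthogonal decomposition into two components of full support.
\item Some smooth projective $X'$ birational to $X$ admits a surjective morphism $f\colon X'\to Y$ to a smooth projective variety of dimension at most two, whose general fiber $F$ is connected and satisfies $H^{>0}(F,\cO_F)=0$.
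\end{enumerate}
\end{theorem}

\begin{proof}
Assume (ii). Then $Rf_*\cO_{X'}=\cO_Y$ by \cite[Theorem~7.1]{Kollar}, so
\[
  \Db(X')=\langle\ker Rf_*,\;f^*\Db(Y)\rangle .
\]
The second component contains $\cO_{X'}$. The first has full support as well. Otherwise the second would contain $\cO_x$ for a general point $x$, whereas the support of a pullback is a union of fibers.

Assume (i). If $X$ is uniruled, a smooth model of its maximal rationally connected fibration satisfies (ii). So let $X$ be non-uniruled. Then $h^{3,0}=0$ by the theorem of Kawatani and Okawa \cite{KO} recalled in the introduction, and $h^{2,0}=0$ by Theorem~\ref{thm:support}. If also $q=0$, take $Y$ to be a point.

Otherwise the Albanese image is a curve, because the wedge product of any two $1$-forms vanishes. Let $f\colon X'\to Y$ be the Stein factorization of the Albanese morphism. Since $X'$ is not uniruled, some smooth fiber $F$ is not uniruled. By Lemma~\ref{lem:fibers}(a), $\Db(F)$ has a decomposition into two components of full support. The same two theorems, applied to the surface $F$, give $p_g(F)=q(F)=0$. These numbers are the same for all smooth fibers, so $f$ satisfies (ii).
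\end{proof}

\end{document}
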